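\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\1{\mathbf{1}}
\newcommand\x{\mathbf{x}}
\newcommand\Th{\mathrm{rank}_{\mathsf{Th}}}
\newcommand\Gen{\mathrm{rank}_{\mathsf{Gen}}}
\newcommand\spn[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Theta rank, wheels, and spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Theta rank of a matroid is the degree needed to write the facet inequalities of its base polytope as sums of squares. Grande and Sanyal characterized Theta rank $1$ by four excluded minors and conjectured that finitely many suffice for every Theta rank. We determine what makes the Theta rank large for matroids representable over a fixed finite field. It is bounded on a minor-closed class if and only if the class excludes a wheel and a spike of one particular kind, and if and only if the vanishing ideals are generated in bounded degree. The conjecture holds over every finite field. For graphs we obtain exact results. The $5$-wheel is the only excluded minor for Theta rank $2$, and a planar graph has Theta rank at most $k$ if and only if it has no $(2k+1)$-wheel minor.
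\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V\subset\R^E$ be a finite set. An affine function $\ell$ is \Defn{$k$-sos} on $V$ if it agrees on $V$ with a sum of squares of polynomials of degree at most $k$. The \Defn{Theta rank} $\Th(V)$ of Gouveia, Parrilo, and Thomas~\cite{GPT} is the least $k$ for which all affine functions that are non-negative on $V$ are $k$-sos. It is the level at which their hierarchy of semidefinite relaxations reaches the convex hull of $V$. A second measure of complexity is the least $k$ such that the vanishing ideal $I(V)$ is generated in degrees $\le k$, which we denote by $\Gen(V)$.

Grande and Sanyal~\cite{GS} studied both invariants for the \Defn{base configuration}
\[
V_M\ =\ \{\1_B : B\text{ a basis of }M\}
\]
of a matroid $M$. We abbreviate $\Th(M)=\Th(V_M)$ and $\Gen(M)=\Gen(V_M)$. They showed that neither invariant increases under taking minors. Their main theorem states that $\Th(M)\le1$ is equivalent to $\Gen(M)\le 2$ and to the absence of four minors of rank three. For higher Theta rank they proved that the wheel $W_5$ has Theta rank $3$, left open the excluded minors for graphs of Theta rank $2$, and conjectured that every Theta rank is described by finitely many excluded minors.

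In this paper we give a structure theorem that covers all Theta ranks at once. Fix a finite field $\F$ of characteristic $p$. Let $W_n$ be the wheel with $n\ge3$ spokes. Let $S_n$ be the \Defn{spike} represented over $\F$ by $[\,I\mid J-I\,]$, where $I$ and $J$ are the $n\times n$ identity and all-ones matrices.

\begin{thm}\label{thm:main}
Let $\mathcal M$ be a minor-closed class of matroids representable over the finite field $\F$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item The Theta rank is bounded on $\mathcal M$;
\item There is an $n$ such that neither $M(W_n)$ nor $S_n$ belongs to $\mathcal M$;
\item The vanishing ideals $I(V_M)$, $M\in\mathcal M$, are generated in bounded degree.
\end{enumerate}
\end{thm}

For $p=2$ the spike $S_4$ is not regular. So for regular matroids, and for graphs in particular, wheels are the only obstruction. The equivalence of (i) and (iii) is special to matroids. Stable set configurations, for instance, are always cut out by quadrics. We also confirm the conjecture of~\cite{GS} over finite fields.

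\begin{thm}\label{thm:finite}
For every finite field $\F$ and every $k$, the class of matroids of Theta rank at most $k$ has only finitely many $\F$-representable excluded minors.
\end{thm}

For graphs several of these classes can be described exactly. Part (iii) below settles the case left open in~\cite[Sect.~5]{GS}.

\begin{thm}\label{thm:graphs}
Let $G$ be a graph and $M=M(G)$.
\begin{enumerate}[\rm (i)]
\item For $k\ge2$, we have $\Gen(M)\le k$ if and only if $G$ has no $W_{k+1}$-minor.
\item If $G$ is planar and $k\ge1$, then $\Th(M)\le k$ if and only if $G$ has no $W_{2k+1}$-minor.
\item We have $\Th(M)\le2$ if and only if $G$ has no $W_5$-minor.
\end{enumerate}
\end{thm}

We prove nothing about the conjecture for arbitrary matroids. Our proof of Theorem~\ref{thm:main} relies on the grid theorem over finite fields, and the bound on the Theta rank that it yields is very large.

Wheels and spikes are among the unavoidable minors of large $3$-connected matroids found by Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV}. The other unavoidable minors, whirls among them, are allowed in~(ii), so that result does not imply ours. We use the theorems on branch-width of Geelen, Gerards, and Whittle~\cite{GGW02,GGW07} and the theorem on branch-depth of Gollin, Hendrey, Mayhew, and Oum~\cite{GHMO}. The size of unrestricted linear formulations behaves differently from the Theta rank. It is polynomial for all regular matroids, wheels included~\cite{AF}, and exponential for some matroids~\cite{Rothvoss}.

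Section~\ref{sec:basics} contains the lower bounds. In Section~\ref{sec:depth} we construct sum-of-squares certificates for matroids of bounded branch-depth without large spikes. In Section~\ref{sec:fans} we show that a matroid with a long fan minor and no large wheel contains a chain of pieces glued along single points. Section~\ref{sec:proof} uses such chains to shrink the matroid without raising the degree, and proves Theorems~\ref{thm:main} and~\ref{thm:finite}. Graphs are treated in Section~\ref{sec:graphs}.

\section{Base configurations and connectivity}\label{sec:basics}

We follow~\cite{Oxley} for matroid terminology. For a matroid $M$ on $E$ and $X\subseteq E$ put
\[
\ell_X(\x)\ :=\ \rk(X)-\sum_{e\in X}x_e .
\]
By Edmonds~\cite{Edmonds}, the convex hull of $V_M$ is given by $\ell_E=0$ and $\ell_X\ge0$ for all $X$. Hence $\Th(M)\le k$ as soon as every $\ell_X$ is $k$-sos.

\subsection{Lower bounds}

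\begin{lemma}\label{lem:gen}
Let $k\ge2$. Then $\Gen(M)\le k$ if and only if for every non-basis $X$ with $|X|=\rk(M)$ there is an $f\in I(V_M)$ with $\deg f\le k$ and $f(\1_X)\neq0$. In particular, $\Gen(M)\le\max(2,2\,\Th(M))$.
\end{lemma}
\begin{proof}
An ideal containing all $x_e^2-x_e$ is the vanishing ideal of its zero set, and $\ell_E\in I(V_M)$. This gives the first claim. A non-basis $X$ of size $\rk(M)$ contains a circuit $C$, and $\ell_C(\1_X)=-1$. If $\ell_C=\sum h_i^2$ on $V_M$, then $f=\ell_C-\sum h_i^2$ lies in $I(V_M)$ and is negative at $\1_X$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\Gen(M(W_n))\ge n$ and $\Gen(S_n)\ge(n-1)/2$.
\end{prop}
\begin{proof}
The average of a polynomial $g$ over the $0/1$-points of weight $j$ is a polynomial in $j$ of degree at most $\deg g$; see~\cite{MP}. So if $g(0)\ne0$ and $g$ vanishes on $d$ layers of the cube, then $\deg g\ge d$.

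Orient the rim of $W_n$. For a set $A$ of rim edges, replace each edge of $A$ by the spoke at its head. This turns the rim into a spanning tree if and only if $A\ne\varnothing$, and the incidence vector of the result is affine in $\1_A$. Thus a polynomial in the vanishing ideal that is non-zero at the rim has degree at least $n$.

In $S_n$, exchange the columns of $I$ indexed by $A$ for the corresponding columns of $J-I$. The determinant is $\pm(|A|-1)$, so we obtain a basis if and only if $|A|\not\equiv1 \pmod p$. The sets $A\ni1$ form a cube of dimension $n-1$. Its origin is a non-basis, and at least $(n-1)/2$ of its layers consist of bases.
\end{proof}

\subsection{Represented matroids}

Let $q=|\F|$ and let $M$ be represented by vectors $a_e$, $e\in E$, over $\F$. We write $\spn X$ for the span of the vectors indexed by $X$. A \Defn{cycle} is a vector $z\in\F^E$ with $\sum z_ea_e=0$, and the space of cycles determines $M$. To contract $e$ we forget the coordinate $z_e$. To delete $e$ we first impose $z_e=0$.

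The connectivity function
\[
\lambda(X)\ :=\ \rk(X)+\rk(E\setminus X)-\rk(E)\ =\ \dim\big(\spn X\cap\spn{E\setminus X}\big)
\]
does not increase under taking minors. It is also the codimension, in the cycle space, of the set of cycles whose restriction to $X$ is a cycle. If $[\,I\mid Q\,]$ is a standard representation with respect to a basis $B$, then
\begin{equation}\label{eq:cutrank}
\lambda(X)\ =\ \operatorname{rank}Q[B\cap X,\,E\setminus(B\cup X)]+\operatorname{rank}Q[B\setminus X,\,X\setminus B].
\end{equation}

Consider a tree whose leaves are the elements of $E$. Removing an edge or an inner node partitions $E$. The matroid has \Defn{branch-width} at most $t$ if there is such a tree of maximum degree $3$ in which $\lambda\le t$ on both sides of every edge. It has \Defn{branch-depth} at most $d$ if there is such a tree of radius at most $d$ in which, at every inner node, $\lambda\le d$ on every union of parts~\cite{DKO}. The \Defn{fan} $F_N$ is the cone over a path with $N$ vertices.

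\begin{thm}\label{thm:cited}
Let $\F$ be a finite field.
\begin{enumerate}[\rm (i)]
\item {\rm\cite{GGW07}} The $\F$-representable matroids with no $M(W_n)$-minor have branch-width bounded in terms of $q$ and $n$.
\item {\rm\cite{GHMO}} The matroids of branch-width at most $t$ with no $M(F_N)$-minor have branch-depth bounded in terms of $t$ and $N$.
\item {\rm\cite{GGW02}} The $\F$-representable matroids of branch-width at most $t$ contain no infinite antichain in the minor order.
\end{enumerate}
\end{thm}

\section{Matroids of bounded branch-depth}\label{sec:depth}

Let $P\subseteq E$. The \Defn{type} of a set $X\subseteq P$ is the family of all $Y\subseteq E\setminus P$ for which $X\cup Y$ is a basis. The aim of this section is to show that, in the absence of spikes, types can be computed by polynomials of low degree.

\subsection{Rigid partitions}

Call a partition $E=P_1\cup\dots\cup P_m$ \Defn{$t$-thin} if $\lambda\le t$ on every union of parts.

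\begin{lemma}\label{lem:lowrank}
Let $[\,I\mid Q\,]$ be a standard representation of a matroid with a $t$-thin partition. Then $Q=D+\Lambda\Gamma$, where $D$ is block diagonal with respect to the partition, $\Lambda$ has $b:=2t^2+t$ columns, and $\Gamma$ has $b$ rows.
\end{lemma}
\begin{proof}
Among the submatrices of $Q$ whose rows and columns come from disjoint sets of parts, choose a non-singular one $Q_0=Q[R_0,C_0]$ of largest size. By~\eqref{eq:cutrank} its size is at most $t$. Call the at most $2t$ parts that meet $R_0\cup C_0$ special. If a row $r$ and a column $c$ lie in distinct non-special parts, then maximality gives $Q_{rc}=Q[r,C_0]\,Q_0^{-1}Q[R_0,c]$. So these entries are matched by a matrix of rank at most $t$. By~\eqref{eq:cutrank}, the off-diagonal entries in the rows and columns of each special part contribute rank at most $t$.
\end{proof}

\begin{prop}\label{prop:rigid}
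There is an $s=s(q,t,n)$ with the following property. Let $M$ be $\F$-representable with no $S_n$-minor, let $P_1,\dots,P_m$ be a $t$-thin partition, and let $B,B'$ be bases. Then $B\cap P_i$ and $B'\cap P_i$ have different types for at most $s$ indices $i$.
\end{prop}
\begin{proof}
Write $Q=D+\Lambda\Gamma$ with respect to $B$. For $X\subseteq E$ put $R=B\setminus X$ and $C=X\setminus B$, and let $R_i,C_i$ be their intersections with $P_i$. Then $X$ is a basis if and only if $Q[R,C]$ is square and non-singular. The kernel of $Q[R,C]$ is described by
\[
D[R_i,C_i]\,z_i+\Lambda[R_i]\,h=0\quad\text{for all }i,\qquad h=\sum_i\Gamma[C_i]\,z_i .
\]
Call $X\cap P_i$ \emph{regular} if $D[R_i,C_i]$ is square and non-singular, possibly empty. In that case its \emph{twist} is the $b\times b$ matrix $\Gamma[C_i]\,D[R_i,C_i]^{-1}\Lambda[R_i]$. We use two facts.
\begin{enumerate}[(T1)]
\item A basis is regular on all but at most $2b$ parts. Indeed, the left and right kernels of $D[R,C]$ have dimension at most $b$.
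\item Suppose two sets differ only in parts on which both are regular, and their twists on these parts have the same sum. Then both are bases or neither is. This follows by eliminating the corresponding $z_i$.
\end{enumerate}

Suppose the types differ for very many $i$. By (T1), very many parts contain a regular subset whose type differs from that of $B\cap P_i$. In each choose such a subset $X_i''$ with $|C_i|$ minimal. There are $r_i\in R_i$ and $c_i\in C_i$ such that $D[R_i\setminus r_i,C_i\setminus c_i]$ is non-singular. So $X_i'=(X_i''\setminus c_i)\cup r_i$ is regular, and by minimality its type differs from that of $X''_i$. By pigeonhole we keep a large set $\mathcal I$ of indices, say with $1\in\mathcal I$, for which all $X_i'$ have the same twist $\Theta'$ and all $X_i''$ have the same twist $\Theta''$.

Choose $Y\subseteq E\setminus P_1$ such that exactly one of $X_1'\cup Y$ and $X_1''\cup Y$ is a basis. By (T1), all but at most $2b+pq^{b^2}$ indices in $\mathcal I\setminus 1$ can be arranged in groups of $p$ such that, within a group, the sets $Y\cap P_i$ are regular and have equal twists. Replace $Y\cap P_i$ by $X_i'$ throughout these groups. The twists in a group sum to zero before and after, so by (T2) the property of $Y$ persists. Discard from $\mathcal I\setminus1$ the indices that lie in no group.

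For $A\subseteq\mathcal I$ let $X(A)$ agree with $X_i''$ for $i\in A$, with $X_i'$ for $i\in\mathcal I\setminus A$, and with $Y$ elsewhere. By (T2), whether $X(A)$ is a basis depends only on $|A|$ modulo $p$, and the answer differs for $|A|=0$ and $|A|=1$. Hence there is an $A_0$ with $|A_0|<p$ such that $X(A_0)$ is a basis and $X(A_0\cup i)$ is not, for all $i\in\mathcal I\setminus A_0$.

Take the standard representation with respect to $X(A_0)$ and its submatrix with rows $r_i$ and columns $c_i$ for $i\in\mathcal I\setminus A_0$. This submatrix has zero diagonal, and its principal $p\times p$ minors are non-zero. It represents a minor of $M$ in which the pairs $\{r_i,c_i\}$ form a $t$-thin partition. By Lemma~\ref{lem:lowrank} and pigeonhole, it has a principal submatrix of size $\max(n,p)$ whose off-diagonal entries all have the same value $\gamma$. The non-zero minors force $\gamma\ne0$. So $M$ has an $S_n$-minor, a contradiction.
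\end{proof}

\subsection{Certificates}

We combine Proposition~\ref{prop:rigid} with the usual dynamic program along a tree. That few simultaneous deviations cost little degree is also the idea behind the decomposition theorem of Karlin, Mathieu, and Nguyen~\cite{KMN}.

\begin{thm}\label{thm:depth}
The $\F$-representable matroids of branch-depth at most $d$ with no $S_n$-minor have Theta rank bounded in terms of $q$, $d$, and $n$.
\end{thm}
\begin{proof}
Root the tree so that it has height at most $d$, and let $P_a$ be the set of leaves below a node $a$. For a basis $B$ let $\tau_a(B)$ be the type of $B\cap P_a$. The \emph{profile} of $B$ at an inner node is the tuple of the types at its children. At a leaf $e$ the profile is $B\cap\{e\}$. Changing one child at a time shows that the type of a subset of $P_a$ is determined by the types of its intersections with the children. In particular the profile at $a$ determines $\tau_a(B)$.

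Let $s=s(q,d,n)\ge1$. We claim that every function of the profile at a node of height $h$ agrees on $V_M$ with a polynomial of degree at most $s^h$. This is clear for leaves. For an inner node fix a basis $B_0$, and consider the indicators of $\tau_b(B)=\tau$ for all children $b$ and all types $\tau\ne\tau_b(B_0)$. By induction they have degree at most $s^{h-1}$. They determine the profile, and by Proposition~\ref{prop:rigid} at most $s$ of them are non-zero for any $B$. Every function on the $0/1$-vectors of weight at most $s$ is a polynomial of degree at most $s$. This proves the claim.

Let $\ell(\x)=\delta-\sum c_ex_e$ be non-negative on $V_M$. Let $m_a(\tau)$ be the maximum of $c(X)=\sum_{e\in X}c_e$ over all $X\subseteq P_a$ of type $\tau$. At the root all bases have the same type, and the maximum is some $\delta_0\le\delta$. With $\tau_a=\tau_a(B)$ we have
\[
\ell(\1_B)\ =\ (\delta-\delta_0)+\sum_{a\text{ inner}}\Big(m_a(\tau_a)-\sum_{b\text{ child of }a}m_b(\tau_b)\Big)+\sum_{e\in E}\Big(m_e(\tau_e)-c(B\cap\{e\})\Big).
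\]
Each bracket is a function of one profile. It is non-negative, because optimal subsets for the children combine to a subset of $P_a$ of type $\tau_a$. Its square root is a function of the same profile. Hence $\ell$ is $s^d$-sos.
\end{proof}

\section{Long fans without wheels}\label{sec:fans}

Theorem~\ref{thm:depth} does not suffice, even for $3$-connected matroids. Whirls, for example, have long fan minors but no wheel minor. In this section we describe how a long fan can occur when wheels are excluded.

Throughout, $M$ is represented over $\F$ and has no $M(W_n)$-minor. Let $t$ be the bound on its branch-width from Theorem~\ref{thm:cited}(i). We also fix a set of pairwise disjoint triangles, that is, circuits of size $3$. These triangles and the remaining singletons are the \Defn{blocks}.

\begin{prop}\label{prop:ring}
There is an $N=N(q,n)$ such that the following holds if $M$ has an $M(F_N)$-minor. For $m=q+3$ there are pairwise disjoint unions of blocks $Y_1,\dots,Y_m$ and vectors $j_0,\dots,j_m$ with these properties.
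\begin{enumerate}[\rm (a)]
\item The vectors $j_{i-1},j_i$ are linearly independent and lie in $\spn{Y_i}$. For every cycle $z$ there are scalars $s_0,\dots,s_m$ with
\[
\sum_{e\in Y_i}z_ea_e\ =\ s_ij_i-s_{i-1}j_{i-1}\qquad\text{for }1\le i\le m .
\]
\item We have $|Y_i|>3$, and replacing $Y_i$ by the three vectors $j_{i-1}$, $j_i$, $j_i-j_{i-1}$ yields a minor of $M$. Some $R\subseteq Y_i$ satisfies $\spn R\cap\spn{j_{i-1},j_i}=\spn{j_i-j_{i-1}}$.
\item If $z$ is a cycle with $s_i\ne0$, then $j_i\in\spn{\supp z}$.
\end{enumerate}
\end{prop}

The proof takes the rest of the section. ``Long'' and ``many'' refer to quantities that tend to infinity with $N$, for fixed $q$ and $n$.

\subsection{Linked chains}

The \Defn{gaps} of a chain $A_0\subset A_1\subset\dots\subset A_L$ of subsets of $E$ are the sets $G_i=A_i\setminus A_{i-1}$. The chain is \Defn{linked of order $\tau$} if $\lambda(A_i)=\tau$ for all $i$ and $\lambda(X)\ge\tau$ whenever $A_0\subseteq X\subseteq A_L$.

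\begin{lemma}\label{lem:chain}
There is a long linked chain of order $\tau\le t$ whose members are unions of blocks and whose gaps all contain an element of the fan minor.
\end{lemma}
\begin{proof}
Take a tree witnessing branch-width at most $t$. The subtree spanned by the fan elements has a path through many of its branch nodes. This gives a long chain with $\lambda\le t$ in which each gap has more than $4t$ fan elements.

We \emph{round} a set $X$ by moving each triangle to the side that holds at least two of its elements. Rounding preserves inclusions. It does not increase $\lambda$, since each element is moved to a side that spans it. The moved elements lie in $\spn X\cap\spn{E\setminus X}$, and a set of rank at most $t$ contains at most $2t$ fan elements. So after rounding the chain, each gap still contains a fan element.

Now use induction on the bound $t$. Cut the chain into many long stretches. If in some stretch every set between the first and last member has $\lambda\ge t$, then this stretch is linked. Otherwise pick a set with $\lambda<t$ between the ends of every second stretch and round it. These sets form a long chain with $\lambda\le t-1$, and each of its gaps contains an old gap.
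\end{proof}

Put $U_i=\spn{A_i}\cap\spn{E\setminus A_i}$. A cycle $z$ has \Defn{states} $u_i=\sum_{e\in A_i}z_ea_e\in U_i$. The next lemma is a form of Tutte's linking theorem, written as a trellis in the sense of coding theory~\cite{Forney}.

\begin{lemma}\label{lem:states}
All $U_i$ can be identified with one space $U$, and each gap can be partitioned into \Defn{rows} and \Defn{columns}, so that the following holds. There are $v_c\in U$, $\varphi_r\in U^*$, and $D_{rc}\in\F$ such that, for $u_{i-1}\in U_{i-1}$ and $u_i\in U_i$, the equation $u_{i-1}+\sum_{e\in G_i}z_ea_e=u_i$ is equivalent to
\begin{equation}\label{eq:states}
u_i=u_{i-1}+\sum_c z_cv_c,\qquad z_r=\varphi_r(u_{i-1})+\sum_cD_{rc}z_c\quad\text{for all }r .
\end{equation}
Here $r$ and $c$ run over the rows and columns of $G_i$. The rows of $G_i$ are independent modulo $\spn{A_{i-1}}$.
\end{lemma}
\begin{proof}
Let $A=A_{i-1}$ and $A'=E\setminus A_i$. For $X\subseteq G_i$ we have
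\[
\rk_{M/A}(X)+\rk_{M/A'}(G_i\setminus X)\ =\ \lambda(A\cup X)+\rk(E)-\rk(A)-\rk(A').
\]
This is smallest both for $X=\varnothing$ and for $X=G_i$. By the matroid intersection theorem~\cite{Edmonds}, the restrictions of $M/A$ and $M/A'$ to $G_i$ have a common basis. Its elements are the rows, and the other elements of $G_i$ are the columns.

The rows form a basis of $G_i$ modulo $\spn{A'}$. So for any $u_{i-1}$ and any column values there are unique row values that put $u_{i-1}+\sum z_ea_e$ in $\spn{A'}$, and hence in $U_i$. All dependencies are linear. If the column values are zero, the map $u_{i-1}\mapsto u_i$ is injective, because the rows are independent modulo $\spn A$. Both spaces have dimension $\tau$, so this map identifies $U_{i-1}$ with $U_i$.
\end{proof}

The sum of the $z_ea_e$ over $A_0$ can be any vector of $U_0$, and similarly at the other end. So every solution of~\eqref{eq:states} on an interval of gaps extends to a cycle. If consecutive gaps are merged, the equations keep their form with the same $v_c$ and $\varphi_r$.

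\begin{lemma}\label{lem:wild}
Any $24t+2$ consecutive gaps contain a row $r$ and a column $c$ with $\varphi_r(v_c)\ne0$.
\end{lemma}
\begin{proof}
Suppose $h\ge2$ consecutive gaps contain no such pair, and let $X$ be a union of some of them. Consider the cycles whose state before these gaps is zero and which satisfy $\sum_{c\in X}z_cv_c=0$. Their states in these gaps are annihilated by all $\varphi_r$ that occur there. By~\eqref{eq:states} their restrictions to $X$ are cycles. Hence $\lambda(X)\le2\tau\le 2t$.

With respect to the spokes, the fundamental graph of the fan is a path. Each of the $h$ gaps is left by an edge of this path, so at least $h/2$ edges leave one of them. For a random union $X$, each such edge has exactly one end in $X$ with probability $\frac12$. So for some $X$ at least $h/4$ edges do. Taking every third of them gives an induced matching, and~\eqref{eq:cutrank} yields $\lambda(X)\ge h/12$. Thus $h\le24t$.
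\end{proof}

There are boundedly many pairs in $U^*\times U$. By pigeonhole, merging gaps, and rescaling vectors, we may therefore assume that there are $v\in U$ and $\varphi\in U^*$ with $\varphi(v)=1$ such that
\begin{center}
every gap has a column $c$ with $v_c=v$ and a row $r$ with $\varphi_r=\varphi$.
\end{center}
The chain is still long. We write a state as $u=sv+y$ with $s\in\F$ and $y\in K:=\ker\varphi$.

\subsection{Closing a ladder}

To \Defn{skip} an element means to contract it if it is a row and to delete it if it is a column. A gap \Defn{realizes} a relation between its initial state $(s,y)$ and its final state $(s',y')$ if this relation is what remains of~\eqref{eq:states} after suitably deleting or contracting each element of the gap. Skipping everything realizes the identity. Every gap also realizes the relations
\[
\textit{spoke}:\ \ y'=y,\qquad\qquad \textit{cut}:\ \ s'=s=0,\ \ y'=y .
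\]
For the first, contract a column with $v_c=v$. For the second, delete a row with $\varphi_r=\varphi$. In both cases skip the rest.

From $2n$ consecutive gaps keep one element each, alternately a column $c_i$ with $v_{c_i}=v$ and a row $r_i$ with $\varphi_{r_i}=\varphi$, and skip the rest. We call this a \Defn{ladder}. Along it $y$ is constant and $s$ runs through arbitrary values $\sigma_0,\dots,\sigma_n$, with
\[
z_{c_i}=\sigma_i-\sigma_{i-1},\qquad z_{r_i}=\sigma_i .
\]
Suppose all other elements of $M$ can be deleted or contracted so that the only remaining condition is $\sigma_0=\sigma_n$. We then say that the ladder \Defn{closes}. The resulting cycle space is that of $M(W_n)$, with rim $r_1,\dots,r_n$. So no ladder closes.

Call a row or column \emph{$v$-attached} if $\varphi_r(v)\ne0$ or $\varphi(v_c)\ne0$, respectively. Call it \emph{$K$-attached} if $\varphi_r\notin\spn\varphi$ or $v_c\notin\spn v$, respectively. Consider the bipartite graph on a gap with edges $rc$ for $D_{rc}\ne0$. The gap \Defn{splits} if no component of this graph contains both a $v$-attached and a $K$-attached element.

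\begin{lemma}\label{lem:split}
The number of gaps that do not split is bounded in terms of $q$ and $n$.
\end{lemma}
\begin{proof}
In such a gap take a shortest path from a $v$-attached to a $K$-attached element, possibly a single element. The path is induced, and its inner elements have $v_c=0$ or $\varphi_r=0$. Contract its columns, delete its rows, and skip all other elements. This realizes one of the following relations, where $0\ne\kappa\in K$ and $0\ne\psi\in K^*$:
\[
\begin{array}{lll}
(R_1)& y'-y=(s'-s)\kappa & \text{if both ends are columns},\\
(R_2)& s'=s=\psi(y),\ \ y'=y & \text{if both ends are rows},\\
(R_3)& s'=s,\ \ y'=y+s\kappa & \text{if the path runs from a row to a column},\\
(R_4)& s'=s+\psi(y),\ \ y'=y & \text{if the path runs from a column to a row}.
\end{array}
\]
If many gaps do not split, then many realize the same relation. Depending on that relation, use gaps in the following order and skip the gaps in between:
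\[
\begin{array}{ll}
R_1,\ \text{ladder},\ R_1;\qquad & \text{spoke},\ R_3,\ \text{ladder},\ R_3\ (p-1\text{ times}),\ \text{spoke};\\
R_2,\ \text{ladder},\ R_2;\qquad & \text{cut},\ R_4,\ \text{ladder},\ R_4\ (p-1\text{ times}),\ \text{cut}.
\end{array}
\]
For $R_1$ and $R_3$, delete all elements before and after these gaps. The two outer states are then zero, and the remaining condition is $(\sigma_0-\sigma_n)\kappa=0$. For $R_2$ and $R_4$, contract all elements before and after these gaps. The outer states are then unrestricted, and the remaining condition is $\sigma_0=\psi(y)=\sigma_n$ for some $y\in K$. In each case the ladder closes, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
By Lemma~\ref{lem:split} there are $2nm$ consecutive gaps that split. The \emph{$v$-part} of such a gap is the union of the components containing a $v$-attached element. The equations~\eqref{eq:states} decouple into equations for $s$ and the $v$-part, and equations for $y$ and the rest of the gap. A triangle lies within one gap and is a circuit, so it lies on one side of this division.

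Cut the gaps into $m$ runs of length $2n$, and let $Y_i$ be the union of the $v$-parts of the $i$-th run. Let $j_0,\dots,j_m$ be the vectors that correspond to $v$ at the ends of the runs. The decoupling gives the equation in (a), with $s_i$ the $s$-coordinate of the state. Moreover, $\sum_{e\in Y_i}z_ea_e=s'j_i-sj_{i-1}$ holds if and only if the values $z_e$ solve the equations for the $v$-parts from $s$ to $s'$.

A column with $v_c=v$ changes $s$ arbitrarily, so $j_{i-1},j_i\in\spn{Y_i}$. Let $R$ be the set of rows in $Y_i$. Taking $s=1$ and zero column values shows that $j_i-j_{i-1}$ is a non-trivial combination of $R$. Since $R$ is independent modulo a subspace containing $j_{i-1}\neq0$, we obtain the rest of (a) and the last claim of (b). Each $Y_i$ contains a ladder, so $|Y_i|>3$. Keep only its elements $c_1,r_1,c_2$ and skip the rest of $Y_i$. Then
\[
s'j_i-sj_{i-1}\ =\ z_{c_1}j_{i-1}+z_{r_1}(j_i-j_{i-1})+z_{c_2}j_i ,
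\]
so this minor is the one described in (b).

For (c), let $X=\supp z$ and suppose that $s_i\ne0$ but $j_i\notin\spn X$. All differences $s_lj_l-s_ij_i$ lie in $\spn X$. Hence $s_l\ne0$ and $j_l\notin\spn X$ for every $l$. As $m\ge q$, there are $a<b$ with $s_a=s_b$. Put $Y=Y_{a+1}\cup\dots\cup Y_b$. Then $j_b-j_a\in\spn{X\setminus Y}$, while $j_a\notin\spn{X\setminus Y}$. Keep a ladder in $Y$, skip the rest of $Y$, contract $X\setminus Y$, and delete everything else. The remaining condition is $\sigma_nj_b-\sigma_0j_a\in\spn{X\setminus Y}$, that is, $\sigma_0=\sigma_n$. So the ladder closes, a contradiction.
\end{proof}

\section{The structure theorem}\label{sec:proof}

We will shrink the pieces $Y_i$ to triangles repeatedly. To keep the degree from growing in each round, we use certificates that see only the number of basis elements in each triangle.

\begin{defi}
A triangle $T$ with a distinguished element $c$ is \Defn{free} if $(B\setminus T)\cup c$ is a basis for every basis $B$ with $|B\cap T|=1$. Given pairwise disjoint free triangles, the \Defn{block sums} are the functions $\sum_{e\in P}x_e$ for the blocks $P$.
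\end{defi}

A free triangle remains free in every minor in which it is still a triangle.

\begin{thm}\label{thm:blocks}
There is a $k=k(q,n)$ with the following property. Let $M$ be $\F$-representable with neither $M(W_n)$ nor $S_n$ as a minor, and fix pairwise disjoint free triangles. For every union of blocks $X$, the function $\ell_X$ agrees on $V_M$ with a sum of squares of polynomials of degree at most $k$ in the block sums.
\end{thm}
\begin{proof}
Let $N$ be as in Proposition~\ref{prop:ring}, and suppose first that $M$ has no $M(F_N)$-minor. By Theorems~\ref{thm:cited} and~\ref{thm:depth}, we have $\Th(M)\le k_0$ for some $k_0=k_0(q,n)$. Given a basis $B$, replace its intersection with each triangle by $\varnothing$, by the distinguished element, or by a fixed pair, keeping the cardinality. The result $B^*$ is a basis with $\ell_X(\1_{B^*})=\ell_X(\1_B)$. The coordinates of $\1_{B^*}$ are quadratic polynomials in the block sums of $B$. Substituting them into a certificate for $\ell_X$ proves the claim with $k:=2k_0$.

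We prove the general case, with the same $k$, by induction on $|E|$. We may assume that $M$ has an $M(F_N)$-minor. Take $Y_i$ and $j_i$ from Proposition~\ref{prop:ring}.

\smallskip
\emph{Step 1: we may assume that some $Y_i$ is contained in $X$ or disjoint from $X$.}
Among $j_1,j_2,j_3$ there are two, $j_a$ and $j_b$ with $a<b$, that are both inside or both outside $\spn X$. Put $Y=Y_{a+1}\cup\dots\cup Y_b$, which is disjoint from $Y_1$. By (a),
\[
\spn Y\cap\spn{E\setminus Y}\ \subseteq\ \spn{j_a,j_b}.
\]
If $j_a,j_b\in\spn X$, it follows that $\spn{X\cup Y}\cap\spn{X\cup(E\setminus Y)}=\spn X$. Since $\ell_E$ vanishes on $V_M$, we get
\[
\ell_X\ =\ \ell_{X\cup Y}+\ell_{X\cup(E\setminus Y)}\quad\text{on }V_M .
\]
The first set on the right contains $Y_b$ and the second contains $Y_1$.

If $j_a,j_b\notin\spn X$, then by (c) every cycle supported on $X$ has $s_a=s_b=0$. So $\spn{X\cap Y}\cap\spn{X\setminus Y}=0$ and
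\[
\ell_X\ =\ \ell_{X\cap Y}+\ell_{X\setminus Y}.
\]
The first set on the right is disjoint from $Y_1$ and the second from $Y_b$. In both cases the two sets are unions of blocks, and it suffices to treat them separately.

\smallskip
\emph{Step 2: shrinking $Y_i$.}
Write $Y=Y_i$ and $L=\spn{j_{i-1},j_i}$. Let $M'$ be the smaller minor from (b), in which $Y$ is replaced by the triangle $T=\{j_{i-1},j_i,c\}$ with $c=j_i-j_{i-1}$.

We claim that $T$ is free in $M'$. Otherwise there is a $W\subseteq E\setminus Y$ with $c\in\spn W$ such that $W$ together with $j_{i-1}$ or $j_i$ is a basis of $M'$. Then neither of these two vectors lies in $\spn W$. With $R$ as in (b), there is a cycle of $M$ supported on $W\cup R$ with $s_{i-1}=s_i=1$. By (c), we can write $j_i=w+w'$ with $w\in\spn W$ and $w'\in\spn R$. Now $w=j_i-w'$ lies in $\spn Y\cap\spn{E\setminus Y}\subseteq L$. Hence $w'\in\spn R\cap L=\spn c$. This gives $j_i\in\spn W$, a contradiction.

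So $T$ and the old triangles outside $Y$ are disjoint free triangles of $M'$. Let $X'=(X\setminus Y)\cup T$ if $Y\subseteq X$, and $X'=X$ otherwise. From $\spn Y\cap\spn{E\setminus Y}\subseteq L\subseteq\spn Y$ we obtain
\[
\rk_M(W\cup Y)\ =\ \rk_{M'}(W\cup T)+\rk_M(Y)-2\qquad\text{for all }W\subseteq E\setminus Y .
\]
Therefore, for every basis $B$ of $M$, the set $B\setminus Y$ extends within $T$ to a basis $B'$ of $M'$, and
\[
|B'\cap T|=|B\cap Y|-\rk_M(Y)+2,\qquad \ell_{X'}(\1_{B'})=\ell_X(\1_B).
\]
The block sums of $B'$ are thus affine functions of the block sums of $B$. By induction $\ell_{X'}$ has a certificate of degree $k$ for $M'$, and it pulls back to one of the same degree for $\ell_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i)~$\Rightarrow$~(iii) is Lemma~\ref{lem:gen}, and (iii)~$\Rightarrow$~(ii) is Proposition~\ref{prop:lower}. For (ii)~$\Rightarrow$~(i), apply Theorem~\ref{thm:blocks} with no triangles.
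\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume $k\ge1$. By Lemma~\ref{lem:gen} and Proposition~\ref{prop:lower},
\begin{equation}\label{eq:wheel}
\Th(M(W_{2k+1}))\ >\ k .
\end{equation}
Let $M$ be an $\F$-representable excluded minor and $e$ one of its elements. Then $M\setminus e$ has no $M(W_{2k+1})$-minor, so its branch-width is at most some $t(q,k)$ by Theorem~\ref{thm:cited}(i). Hence $M$ has branch-width at most $t(q,k)+1$. The excluded minors form an antichain, and Theorem~\ref{thm:cited}(iii) applies.
\end{proof}

\section{Exact results for graphs}\label{sec:graphs}

The ``only if'' parts of Theorem~\ref{thm:graphs} follow from Proposition~\ref{prop:lower}, inequality~\eqref{eq:wheel}, and monotonicity under minors. We prove the converses.

\subsection{Degree of generation}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(i)]
We may assume that $G=(V,E)$ is connected. Let $X$ be a set of $|V|-1$ edges that is not a spanning tree. It contains a cycle $C$, so at least $|V(C)|$ of its edges have both ends on $C$. Hence some component $D$ of $G-V(C)$ is met by fewer than $|D|$ edges of $X$. Let $a$ be the number of neighbors of $D$ on $C$. As $G$ has no $W_{k+1}$-minor, $a\le k$.

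Let $g(\x)$ be the sum of the $x_e$ over the edges meeting $D$, minus $|D|$. On spanning trees $g$ takes values in $\{0,\dots,a-1\}$, whereas $g(\1_X)<0$. Now apply Lemma~\ref{lem:gen} with $f=g(g-1)\cdots(g-a+1)$.
\end{proof}

\subsection{Planar graphs}

The next lemma halves the degree obtained by interpolation. A similar halving on the cube is due to Fawzi, Saunderson, and Parrilo~\cite{FSP}.

\begin{lemma}\label{lem:half}
An affine function with values in $\{0,1,\dots,2k-1\}$ on $V$ is $k$-sos on $V$.
\end{lemma}
\begin{proof}
Let $\pi(t)=\prod_{i=1}^{2k-1}(1-t/i)$ and $\sigma(t)=t(1-\pi(t))$. Then $\sigma(t)=t$ for $t=0,\dots,2k-1$. We have $\pi(t)>1$ for $t<0$ and $\pi(t)<0$ for $t>2k-1$. For $t\in[j,j+1]$ with $0\le j\le2k-2$,
\[
|\pi(t)|\ \le\ \frac{j!\,(2k-1-j)!}{(2k-1)!}\ \le\ 1 .
\]
So $\sigma$ is a non-negative univariate polynomial of degree $2k$, and hence a sum of squares.
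\end{proof}

By~\cite[Sect.~2]{GS} we may assume that $G$ is biconnected. Apart from functions with values in $\{0,1\}$, we need only consider $\ell_{E(H)}$ for biconnected proper induced subgraphs $H$ such that $G-V(H)$ is connected. Call a vertex of $H$ a \Defn{terminal} if it has a neighbor outside $H$, and let $T$ be the set of terminals. For a spanning tree $B$, the value of $\ell_{E(H)}$ is the number of components of the forest $(V(H),B\cap E(H))$ minus one. Each component contains a terminal. By Lemma~\ref{lem:half},
\begin{equation}\label{eq:terminals}
\ell_{E(H)}\text{ is $k$-sos whenever }|T|\le2k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(ii)]
Suppose $|T|\ge3$. The connected graph $G-V(H)$ lies in one face of $H$, and this face is bounded by a cycle through all terminals. So $G$ has a $W_{|T|}$-minor. Hence $|T|\le2k$, and~\eqref{eq:terminals} applies.
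\end{proof}

\subsection{Theta rank two}

The graphs without a $W_5$-minor were classified by Oxley~\cite{Oxley5}. We need only the following local statement. A \Defn{rooted $5$-cycle} is a cyclic sequence of five disjoint connected vertex sets, each containing a terminal, in which consecutive sets are joined by an edge.

\begin{lemma}\label{lem:hubs}
Let $H$ be a biconnected graph with at least five terminals and no rooted $5$-cycle. Then there are vertices $u,v$ such that each component of $H-\{u,v\}$ contains at most one terminal.
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$. If all vertices are terminals, then $H$ has no cycle of length at least $5$. Take a $4$-cycle. Every other vertex has two disjoint paths to it, and these must be single edges to opposite vertices. The opposite pair $u,v$ is the same for all of them, and no two common neighbors of $u$ and $v$ are adjacent, since otherwise there is a longer cycle. So $H-\{u,v\}$ has no edges.

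Otherwise let $x$ be a non-terminal. It has a neighbor $y$ that is not a cut vertex of $H-x$, and then $H/xy$ is biconnected. Apply induction to $H/xy$, where the new vertex is a terminal if $y$ is. We are done unless the new vertex is one of the two vertices obtained. Let $v$ be the other one.

Let $D_1,\dots,D_r$ be the components of $H-\{x,y,v\}$ that contain a terminal. Each has exactly one terminal, is adjacent to $v$, and is adjacent to $x$ or $y$. Let $\epsilon_y,\epsilon_v\in\{0,1\}$ record whether $y$ and $v$ are terminals, so that $r+\epsilon_y+\epsilon_v\ge5$. If $x$ is adjacent to at most one $D_i$, take the pair $y,v$. If $y$ is adjacent to at most $1-\epsilon_y$ of them, take the pair $x,v$.

In the remaining case, Hall's theorem lets us number the components so that $D_1,D_2$ are adjacent to $x$ and $D_3$ is adjacent to $y$, and so that $D_4$ is adjacent to $y$ if $\epsilon_y=0$. If $\epsilon_v=0$, there is a further component. Consider the sequence
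\[
\{v\},\quad D_1,\quad D_2\cup\{x\},\quad\{y\},\quad D_3 .
\]
Add $D_4$ to $\{y\}$ if $\epsilon_y=0$, and add the further component to $\{v\}$ if $\epsilon_v=0$. This is a rooted $5$-cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(iii)]
By~\eqref{eq:terminals} we may assume $|T|\ge5$. A rooted $5$-cycle in $H$ together with $G-V(H)$ would give a $W_5$-minor. So we obtain $u,v$ from Lemma~\ref{lem:hubs}.

For each component $D$ of $H-\{u,v\}$, let $g_D(\x)$ be the sum of the $x_e$ over the edges of $H$ meeting $D$, minus $|D|$. For each edge $e$ joining $u$ and $v$, let $g_e=x_e$. The sum of all these functions $g$ is $1-\ell_{E(H)}$.

On a spanning tree $B$ each $g$ takes values in $\{-1,0,1\}$. Indeed, the edges of $B\cap E(H)$ meeting $D$ form a forest on $D\cup\{u,v\}$, and each of its components contains $u$, $v$, or the terminal of $D$. If $g=1$, this forest connects $u$ to $v$. So at most one $g$ equals $1$. In the identity
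\[
\ell_{E(H)}\ =\ \sum_g\frac{g(g-1)}2\ +\ \Big(1-\sum_g\frac{g(g+1)}2\Big),
\]
each term of the first sum and the bracket are therefore quadratic polynomials with values in $\{0,1\}$. On $V_M$ each equals its own square.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M.~Aprile and S.~Fiorini, \emph{Regular matroids have polynomial extension complexity}, Math. Oper. Res. \textbf{47} (2022), 540--559.

\bibitem{DKO} M.~DeVos, O.~Kwon, and S.~Oum, \emph{Branch-depth: generalizing tree-depth of graphs}, European J. Combin. \textbf{90} (2020), 103186.

\bibitem{DOOV} G.~Ding, B.~Oporowski, J.~Oxley, and D.~Vertigan, \emph{Unavoidable minors of large $3$-connected matroids}, J. Combin. Theory Ser. B \textbf{71} (1997), 244--293.

\bibitem{Edmonds} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

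\bibitem{FSP} H.~Fawzi, J.~Saunderson, and P.~A. Parrilo, \emph{Sparse sums of squares on finite abelian groups and improved semidefinite lifts}, Math. Program. \textbf{160} (2016), 149--191.

\bibitem{Forney} G.~D. Forney, Jr., \emph{Dimension/length profiles and trellis complexity of linear block codes}, IEEE Trans. Inform. Theory \textbf{40} (1994), 1741--1752.

\bibitem{GGW02} J.~Geelen, B.~Gerards, and G.~Whittle, \emph{Branch-width and well-quasi-ordering in matroids and graphs}, J. Combin. Theory Ser. B \textbf{84} (2002), 270--290.

\bibitem{GGW07} J.~Geelen, B.~Gerards, and G.~Whittle, \emph{Excluding a planar graph from $\mathrm{GF}(q)$-representable matroids}, J. Combin. Theory Ser. B \textbf{97} (2007), 971--998.

\bibitem{GHMO} J.~P. Gollin, K.~Hendrey, D.~Mayhew, and S.~Oum, \emph{Obstructions for bounded branch-depth in matroids}, Adv. Comb. (2021), Paper No.~4.

\bibitem{GPT} J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas, \emph{Theta bodies for polynomial ideals}, SIAM J. Optim. \textbf{20} (2010), 2097--2118.

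\bibitem{GS} F.~Grande and R.~Sanyal, \emph{Theta rank, levelness, and matroid minors}, J. Combin. Theory Ser. B \textbf{123} (2017), 1--31; arXiv:1408.1262.

\bibitem{KMN} A.~R. Karlin, C.~Mathieu, and C.~T. Nguyen, \emph{Integrality gaps of linear and semi-definite programming relaxations for knapsack}, IPCO 2011, 301--314.

\bibitem{MP} M.~Minsky and S.~Papert, \emph{Perceptrons}, MIT Press, 1969.

\bibitem{Oxley5} J.~Oxley, \emph{The regular matroids with no $5$-wheel minor}, J. Combin. Theory Ser. B \textbf{46} (1989), 292--305.

\bibitem{Oxley} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Rothvoss} T.~Rothvo\ss, \emph{Some $0/1$ polytopes need exponential size extended formulations}, Math. Program. \textbf{142} (2013), 255--268.

\end{thebibliography}

\end{document}
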